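\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\mC}{\mathbb C}
\newcommand{\mA}{\mathbb A}
\newcommand{\mP}{\mathbb P}
\newcommand{\clH}{\mathcal H}
\newcommand{\clN}{\mathcal N}
\newcommand{\clZ}{\mathcal Z}
\newcommand{\clO}{\mathcal O}
\newcommand{\gG}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gz}{\mathfrak z}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\LG}{{}^L\!G}
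\newcommand{\LJ}{{}^L\!J}
\newcommand{\LH}{{}^L\clH}
\newcommand{\LN}{{}^L\!\clN}

\begin{document}

\begin{center}
{\Large\bf Characteristic Classes and Integrable Systems.\\[1mm] The Equivalence Problem.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Levin, Olshanetsky, Smirnov and Zotov attached an integrable system, the modified Calogero-Moser (MCM) system, to each characteristic class of $G$-bundles over an elliptic curve. We determine which of these systems are equivalent. Two classes give isospectrally symplectomorphic systems if and only if their difference lies in the subgroup generated by the fundamental coweights at the nodes that define the flags at the marked points. This holds for every simple group, all parabolic types, degenerate as well as generic eigenvalues of the residues, any number of marked points and every positive genus. In particular, it covers all semisimple and all regular orbits, and all orbits of ${\rm SL}_N$. If the class lies outside this subgroup, the Liouville fibration has no rational section, and the MCM system is not a spin Calogero-Moser system in other coordinates. The obstruction comes from the center of the Langlands dual group.
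\end{abstract}

\tableofcontents

\section{Introduction}

We prove two complementary statements about the integrable systems that were attached to topologically non-trivial bundles in \cite{LOSZ}. First, modifications at the marked points identify the systems whose characteristic classes differ by an element of a certain subgroup, which can be read off from the Dynkin diagram. Second, there are no other identifications. Together these statements turn the list of systems in \cite{LOSZ} into a classification.

\bigskip
\noindent\textbf{1. Systems with non-trivial characteristic classes.}\\
Let $G$ be a complex simple group of adjoint type, with coweight lattice $P^\vee$ and coroot lattice $Q^\vee$. A $G$-bundle on a curve has a characteristic class
$$
\ze\in\clZ=P^\vee/Q^\vee ,
$$
and $\clZ$ is the center of the simply-connected cover $\bar G$. Fix an elliptic curve with a marked point and a coadjoint orbit $\clO$. The main construction of \cite{LOSZ} gives, for each $\ze$, a Lax operator with residue in $\clO$, a dynamical $r$-matrix and Hamiltonians. For $\ze=0$ this is the Calogero-Moser (CM) system with spin. The other classes give the MCM systems, among them the elliptic ${\rm SL}_N$ top.

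It is stated in \cite[Sections 1 and 6]{LOSZ} that these systems are all symplectomorphic, by means of singular gauge transformations $\Xi(z)$ called the Symplectic Hecke Correspondence. The orbits in that discussion are generic, and the case worked out is the rank one orbit of ${\rm SL}_N$ from \cite{LOZ}. We shall see that the statement is true for all regular orbits and false for many others.

We work in the following generality. Let $\Si$ be a smooth projective curve of genus $g\geq1$ with marked points $x_1,\dots,x_n$, where $n\geq1$ if $g=1$. For each $a$ fix a proper standard parabolic subgroup $P_a$, with Levi subgroup $M_a$ and nilradical $\gn_a$, and an element $s_a$ of the center of $\gm_a={\rm Lie}\,M_a$. A point of the phase space $\clH^\ze_s$ consists of
\begin{itemize}
\item a $G$-bundle $E$ of class $\ze$ with a flag, that is a reduction to $P_a$, at each $x_a$;
\item a Higgs field $\Phi$, regular away from the $x_a$, with at most a simple pole at $x_a$ and residue in $s_a+\gn_a$.
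\end{itemize}
The Hamiltonians are the spectral invariants of $\Phi$. An orbit $\clO$ is covered by this setting whenever some $G\times_P(s+\gn)$ maps birationally onto its closure. This includes all semisimple orbits, all regular orbits, and all orbits of ${\rm SL}_N$.

The case
\begin{equation}\label{exc}
g=n=1,\qquad G={\rm PGL}_N,\qquad G/P_1\cong\mP^{N-1}
\end{equation}
is the spinless CM system with coupling constant $s_1$. \emph{In this case we assume throughout that $s_1\neq0$}, so that the particles interact. There is no other restriction on $s$.

\bigskip
\noindent\textbf{2. The classification.}\\
The space $\clH^\ze_s$ is irreducible and is generically a symplectic variety (Sections 2 and 3). Its \emph{field of integrals} is the algebraic closure, inside its function field, of the subfield generated by the spectral invariants. The corresponding fibration is the \emph{Liouville fibration}.

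\begin{defi}
The systems $\clH^\ze_s$ and $\clH^{\ze'}_s$ are equivalent if there is a birational symplectomorphism between them that preserves all spectral invariants.
\end{defi}

Let $I$ be the set of nodes $j$ of the Dynkin diagram such that the simple root $\al_j$ is a root of some $\gn_a$. Let $\clZ_I\subset\clZ$ be the subgroup generated by the fundamental coweights $\varpi_j^\vee$, $j\in I$.

\begin{theor}\label{main}
{\rm(i)} The systems $\clH^\ze_s$ and $\clH^{\ze'}_s$ are equivalent if and only if
$$
\fbox{$\ze-\ze'\in\clZ_I\,.$}
$$
Thus there are exactly $|\clZ/\clZ_I|$ inequivalent systems.

{\rm(ii)} The degree of every rational multisection of the Liouville fibration of $\clH^\ze_s$ is divisible by the order of $\ze$ in $\clZ/\clZ_I$. A rational section exists if and only if $\ze\in\clZ_I$.
\end{theor}

The theorem also holds for the simply-connected form of the systems (Proposition \ref{sc}).

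\begin{cor}\label{cor}
Let $\ze\notin\clZ_I$. Then no rational map $\clH^0_s\dashrightarrow\clH^\ze_s$ preserves the spectral invariants. In particular, no gauge transformation $\Xi(z)$ that depends rationally on the dynamical variables takes the first Lax operator to the second. Moreover, the Liouville fibration of $\clH^\ze_s$ is not birational to that of any system of trivial class, for any group, curve and residues as above.
\end{cor}

\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Type & Condition on $I$ & $\clZ/\clZ_I$\\
\hline
$A_{N-1}$ & none; $m=\gcd(N,\ j\in I)$ & $\mu_m$\\
$B_r$ & all $j\in I$ are even & $\mu_2$\\
$C_r$ & $r\notin I$ & $\mu_2$\\
$D_r$ & $r-1,r\notin I$, all $j\in I$ are even & $\clZ$\\
$D_r$ & $r-1,r\notin I$, some $j\in I$ is odd & $\mu_2$\\
$D_r$, $r$ even & exactly one of $r-1,r$ is in $I$, the other $j\in I$ are even & $\mu_2$\\
$E_6$ & $I\subset\{2,4\}$ & $\mu_3$\\
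$E_7$ & $I\subset\{1,3,4,6\}$ & $\mu_2$\\
\hline
\end{tabular}\\[2mm]
\textbf{Table 1.} The groups $\clZ/\clZ_I$, in Bourbaki's numbering of the nodes.\\
In all other cases the group is trivial.
\end{center}

For a regular orbit $I$ is the whole diagram, so all classes are equivalent. For an orbit of ${\rm SL}_N$, count the Jordan blocks with each given eigenvalue and size. Then $m$ is the greatest common divisor of these numbers, and the elliptic top is equivalent to the spin CM system exactly when $m=1$. For example, the ${\rm SL}_4$ top with two double eigenvalues is not equivalent to the spin CM system, while the ${\rm SL}_5$ top with multiplicities $(2,3)$ is.

Orbits outside the setting above, such as the non-zero rigid nilpotent orbits in types other than $A$, are not treated, and we do not know the answer for them.

\bigskip
\noindent\textbf{3. Relation to earlier work.}\\
Modifications at a marked point were used for ${\rm GL}_N$ in \cite{LOZ}, and for general groups they appear in \cite{GW}. For semisimple residues our construction of the symplectomorphisms is a version of this known one. What is new is the converse, and both directions for the remaining residues.

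For vector bundles without marked points, the rational sections of the Hitchin fibration were described by Woolf \cite{Wo}. Rational points of generic parabolic Hitchin fibers in type $A$ are discussed in \cite{SWW}. Our obstruction rests on the idea of Hausel and Thaddeus \cite{HT} and of Donagi and Pantev \cite{DP} that a characteristic class for $G$ corresponds to a gerbe for the dual group; see also \cite{CZ}, and \cite{BD2,WWW} for parabolic systems of classical type. Those duality theorems do not cover our situation, so we construct directly the line bundle that we need. Quotients of the same form as $\clZ/\clZ_I$ occur as Brauer groups of moduli spaces of parabolic bundles \cite{BD1,Pa}. The dimension count in Section 2 adapts to genus one an argument of Beilinson and Drinfeld \cite{BeD}, which was extended to parahoric bundles of higher genus in \cite{BKV}.

\section{Higgs bundles}

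\subsection*{Phase spaces}

Let $T\subset G$ be a maximal torus, $\gh$ its Lie algebra, $r=\dim\gh$, $R$ the root system and $W$ the Weyl group. The cocharacter lattice of $T$ is $P^\vee$. We identify $\gG$ with $\gG^*$ by an invariant form. Let $\Omega$ be the canonical bundle of $\Si$ and $D=\sum x_a$. Bundles of class $\ze$ with flags form a smooth irreducible stack $\Bun^\ze$ of dimension
$$
d=(g-1)\dim G+\sum_a\dim G/P_a .
$$
The stack $\clH^\ze_s$ is its twisted cotangent bundle. Deformations of a point $(E,\Phi)$ are governed by the complex
\begin{equation}\label{cx}
C^0\xrightarrow{\ \ad\Phi\ }C^1=(C^0)^*\otimes\Omega ,
\end{equation}
where $C^0\subset\ad E$ is the sheaf of sections that preserve the flags. The symplectic form is the Serre pairing on the first hypercohomology of (\ref{cx}), as in \cite{Ma}.

The Langlands dual group $\LG$ is simply connected. Its weight lattice is $P^\vee$, and $\clZ$ is the character group of its center. The invariant form identifies the two Cartan subalgebras $W$-equivariantly. So the same nodes and the same $s$ define parabolic subgroups ${}^L\!P_a$ and a phase space $\LH_s$, which has only one class.

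\begin{predl}\label{irr}
Let $\Bun^\ze_0\subset\Bun^\ze$ be the open substack where the automorphism group is finite. The part of $\clH^\ze_s$ over $\Bun^\ze_0$ is an affine bundle of rank $d$ and is dense. Hence $\clH^\ze_s$ is irreducible of dimension $2d$. The same holds for $\LH_s$.
\end{predl}
\emph{Proof.} Suppose that the automorphism group of a bundle with flags has dimension $m$. Its Higgs fields form either the empty set or an affine space of dimension $h^0(C^1)=d+m$. For $m=0$ the set is not empty, because $H^1(C^1)=H^0(C^0)^*=0$. Since $\clH^\ze_s$ is locally a level set of a moment map, its dimension is at least $2d$ at every point.

Consider the stack $\mathcal I$ of bundles with flags that admit a Higgs field, together with a non-zero $\xi\in H^0(C^0)$. It suffices to show that $\dim\mathcal I<d$, for then the part of $\clH^\ze_s$ with $m>0$ has dimension less than $2d$.

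For $g\geq2$, the pairs $(E,\xi)$ with $0\neq\xi\in H^0(\ad E)$ form a stack of dimension less than $(g-1)\dim G$ \cite[2.1.2, 2.10.5]{BeD}. Adding the flags gives the claim.

Let $g=1$, so that $\Omega$ is trivial. For a connected reductive group $M$, the $M$-bundles with a nilpotent section of the adjoint bundle form a stack of dimension at most $\dim\Bun_M=0$. This is Ginzburg's argument \cite{Gi}. Such a section lies in the nilradical of a Borel reduction. As a covector, it therefore annihilates the deformations coming from that reduction. By generic smoothness, all these covectors lie in a countable union of conormal bundles.

The invariant polynomials of $\xi$ are constant. So its semisimple part $\xi_{ss}$ reduces $E$ to a Levi subgroup $M$ and lies in the center $\gz$ of ${\rm Lie}\,M$. By the bound above, the pairs $(E,\xi)$ with given $M$ form a family of dimension at most $\dim\gz$. The flags must be fixed by $\xi$. Put $Y=\prod G/P_a$, so that $\dim Y=d$.

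Suppose $M\neq G$. The flags lie in the fixed locus of $\gz$ in $Y$. The codimension of a component of this locus is the number of tangent weights, at a $T$-fixed point, that do not vanish on $\gz$. By Lemma \ref{roots} their restrictions span $\gz^*$, and they are linearly dependent except in the case (\ref{exc}). So outside (\ref{exc}) the codimension exceeds $\dim\gz$, as required. In the case (\ref{exc}) it is at least $\dim\gz$, and the residue theorem for $(\Phi,\xi)$ gives one more condition. Since $s_1\neq0$, it says that the eigenvalue of $\xi_{ss}$ on the line defining the flag is zero. This is a non-trivial linear equation on $\gz$.

Suppose $M=G$, so that $\xi$ is nilpotent. If $\xi(x_1)\neq0$, the flags lie in a proper subvariety of $Y$. It remains to consider $\xi(x_1)=0$. A non-zero $\xi$ has finitely many zeros, so the triples $(y,E,\xi)$ with $\xi(y)=0$ form a stack of dimension at most $0$. By translation on $\Si$, the part with $y=x_1$ has dimension at most $-1$. Hence $\dim\mathcal I<d$.

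The same counts, without the condition from the residue theorem, show that $\Bun_0^\ze$ is not empty. Nothing changes for $\LG$. $\Box$

\begin{rem}{\rm
For $g=n=1$, the Lax operators of \cite{LOSZ} are the Higgs fields on the bundles of a dense open cell of the moduli space. So the phase space of the MCM system, with isomorphic Higgs bundles identified, is birational to $\clH^\ze_s$.}
\end{rem}

\subsection*{Cameral curves}

Let $d_1,\dots,d_r$ be the degrees of the basic invariant polynomials. The spectral invariants define the Hitchin map
$$
h:\clH^\ze_s\to\mA=\bigoplus_iH^0\bigl(\Si,\Omega(D)^{\otimes d_i}\bigr),
$$
and $\LH_s$ maps to the same space. A point $b\in\mA$ defines a cameral cover of $\Si$ by pulling back $\gh\to\gh/W$. Let $\mA^\circ$ be the open set where this cover is reduced and irreducible. For $b\in\mA^\circ$, its normalization $\Si_b$ is a Galois cover of $\Si$ with group $W$. It carries an $\gh$-valued meromorphic one-form $\lambda$, the eigenvalue of $\Phi$. Let $\Delta\subset\Si$ be the union of $D$ and the zeros of the discriminant, and let $\Si_b^\circ$ be the part of $\Si_b$ over $\Si\setminus\Delta$.

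We use three facts about the stack of all Higgs bundles with simple poles on $D$ and invariants in $\mA^\circ$.
\begin{itemize}
\item[(a)] They have no infinitesimal automorphisms. Indeed, such an automorphism gives a holomorphic $W$-equivariant map $\Si_b\to\gh$, which must vanish.
\item[(b)] This stack is proper over $\mA^\circ$. This is the properness of the Hitchin map over the anisotropic locus, see \cite[II.4]{Fa} and \cite[\S6.1]{Ng}.
\item[(c)] The residue map from this stack to $\prod_a[\gG/G]$ is smooth. Indeed, its obstruction space is Serre dual to the space in (a).
\end{itemize}
The part of $\clH^\ze_s$ over $\mA^\circ$ is obtained by base change along the proper maps $[(s_a+\gn_a)/P_a]\to[\gG/G]$. So it is smooth and is proper over $\mA^\circ$, also when $s$ varies in a family. By (c), its generic point has generic residues in $s_a+\gn_a$.

\begin{predl}\label{mon}
A generic point of $\clH^0_s$ has no automorphisms and lies over $\mA^\circ$. The local monodromies of its cameral cover generate $W$.
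\end{predl}
\emph{Proof.} We show that the cameral cover is irreducible and has simple branch points for roots of every length. The local monodromies then generate a normal subgroup of $W$ containing reflections in roots of every length, and such a subgroup is $W$.

For $g\geq2$, a generic $E$ has no automorphisms \cite{BH}. A generic holomorphic Higgs field $\Phi_0$ on it has a smooth connected cameral curve with the required branch points (see \cite{Fa,DP}). The monodromy and these branch points persist for $\Phi+t\Phi_0$ with $t$ large.

Let $g=1$. A generic $E$ of class $0$ is induced from a generic $T$-bundle $u$ of degree zero, and its automorphism group is $T$ \cite{FM}. The torus acts faithfully on $Y=\prod G/P_a$, hence freely at a generic point. This proves the first claim. Write
$$
\Phi=\Bigl(\Phi_\gh+\sum_{\al\in R}\Phi_\al E_\al\Bigr)dz ,
$$
where $\Phi_\al$ is a meromorphic section of the line bundle $\al(u)$. We may add any constant $v\in\gh$ to $\Phi_\gh$.

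\emph{Step 1: $\Phi_\al\neq0$ for all $\al$.} In the case (\ref{exc}) the residue has zero diagonal and is the sum of a rank one matrix and a non-zero scalar. So all its off-diagonal entries are non-zero.

In the other cases, we may add to the residues any covector on $Y$ that is orthogonal to the $T$-orbit. So it suffices to show that the vector field $E_{-\al}$ on $Y$ is not tangent to the generic $T$-orbit. By Weyl symmetry and Lemma \ref{roots}, we may take $\al$ to be a root of $\gn_1$. Use the exponential coordinates $q_{a,\beta}$, with $\beta$ a root of $\gn_a$, on the open cell of $Y$. By Lemma \ref{roots}, some $T$-invariant Laurent monomial $\mu$ contains $q_{1,\al}$ with non-zero exponent. The field $E_{-\al}$ has polynomial coefficients. The coefficient of $\partial/\partial q_{1,\al}$ has weight zero, so it equals $1$. Hence $E_{-\al}(\log\mu)$ has a pole along $q_{1,\al}=0$ and is not zero.

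\emph{Step 2: branch points.} Add $v=tv_0+v_1$, where $\pm\al$ are the only roots that vanish on $v_0$. As $t\to\infty$, the discriminant divided by $t^{|R|-2}$ converges locally uniformly on $\Si\setminus D$ to a non-zero multiple of
\begin{equation}\label{r1}
\bigl(\al(v_1)+\al(\Phi_\gh)\bigr)^2+c_\al\Phi_\al\Phi_{-\al},\qquad c_\al\neq0 .
\end{equation}
Since $\al(u)$ is generic, $\Phi_\al$ has a zero outside $D$. So $\Phi_\al\Phi_{-\al}$ is not constant, and the two functions $\al(\Phi_\gh)\pm(-c_\al\Phi_\al\Phi_{-\al})^{1/2}$ are not both constant. Hence (\ref{r1}) has a simple zero for generic $v_1$. For large $t$ this zero gives a simple branch point, whose monodromy is conjugate to the reflection in $\al$.

\emph{Step 3: irreducibility.} The normalizer of $T$ acts on the irreducible space of triples consisting of $u$, generic flags and $\Phi$. It preserves the spectral invariants. Fix $z_0\notin D$, and join a generic triple to its translate by $w\in W$ by a path on which $\Phi_\gh(z_0)$ is regular and very large. One eigenvalue of $\Phi(z_0)$ stays close to $\Phi_\gh(z_0)$, so the resulting loop of spectral invariants has monodromy $w$. Thus the total space of the family of cameral curves is irreducible. It follows that the monodromy group of its generic member is normal in $W$. By Step 2 this group is $W$. $\Box$

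\section{Modifications and the Symplectic Hecke Correspondence}

Call $s$ \emph{non-degenerate} if the centralizer of each $s_a$ is exactly $M_a$. In this case the residue at $x_a$ is conjugate to $s_a$ and determines the flag. We use two kinds of modifications. In both, $z$ is a local coordinate.

\medskip
\noindent(A) Let $s$ be non-degenerate. Since $\ad s_a$ is invertible on $\gm_a^\perp$, there are formal frames at $x_a$ in which
\begin{equation}\label{nf}
\Phi=\Bigl(\frac{s_a}{z}+A_a(z)\Bigr)dz,\qquad A_a\in\gm_a[[z]].
\end{equation}
They form a torsor under $M_a[[z]]$. For a cocharacter $\ga$ of the center of $M_a$, let $\Xi_{a,\ga}$ be the regluing of $E$ by $z^\ga$ in such a frame.

\medskip
\noindent(B) Let $s$ be arbitrary, $b\in\mA^\circ$, and let $p\in\Si_b^\circ$ lie over $y\in\Si$. The formal frames at $y$ in which $\Phi$ equals the branch of $\lambda$ at $p$ form a torsor under $T[[z]]$. For $\ga\in P^\vee$, let $\Xi_{p,\ga}$ be the regluing by $z^\ga$ in such a frame. Keeping $y$ fixed, we get a map that is defined \'etale locally on $\mA^\circ$.

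\medskip
The cocharacters in (A) are generated by the $\varpi_j^\vee$ with $\al_j$ a root of $\gn_a$. As $a$ varies, their classes generate $\clZ_I$.

\begin{predl}\label{hecke}
{\rm(i)} The maps $\Xi_{a,\ga}$ and $\Xi_{p,\ga}$ are invertible and symplectic. They preserve $h$ and take $\clH^\ze_s$ to $\clH^{\ze+\ga}_s$.

{\rm(ii)} Let $p(t)$ be a path in $\Si_b^\circ$. On the fiber over $b$, the derivative of $\Xi_{p(t),\ga}$ is, up to a fixed sign, the Hamiltonian vector field of the spectral invariant $(\ga,\lambda(\dot p(t)))$.
\end{predl}
\emph{Proof.} (i) The element $z^\ga$ commutes with $\Phi$ and with the changes of frame. So the modification is well defined, leaves the local form of $\Phi$ unchanged, and is inverted by $-\ga$. It adds $\ga$ to the class.

Near the point, split (\ref{cx}) into its part with values in $\gm_a$ (respectively $\gh$) and its part with values in the orthogonal complement. The first part is not affected by $z^\ga$. The second is acyclic both before and after the modification, because $z\ad\Phi$ (respectively $\ad\Phi$) is invertible on it at $z=0$. Multiply the second part by a high power of $z$. This gives a common subcomplex of the two complexes, quasi-isomorphic to each of them. The resulting identification of hypercohomology is the differential of the modification, and the two Serre pairings agree on the subcomplex.

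(ii) The logarithmic derivative of $(z-t)^\ga$ in $t$ is the cocycle $-\ga/(z-t)$, which commutes with $\Phi$. Its Serre pairing with a deformation of the Higgs bundle is the residue of $-(\ga,\delta\lambda)/(z-t)$. $\Box$

\medskip
The maps $\Xi_{p,\ga}$ show that all the $\clH^\ze_s$ have the same image in $\mA^\circ$. By Proposition \ref{irr}, they also show that Proposition \ref{mon} holds for every class.

The differentials of the functions in (ii) span those of all spectral invariants, and their Hamiltonian fields are tangent to the fibers of $h$. So the spectral invariants are in involution.

\section{Semisimple residues}

In this section $s$ is non-degenerate. We allow $s$ and $b\in\mA^\circ$ to be defined over any field $k\supset\mC$.

Let $W_a$ be the Weyl group of $M_a$. It is the stabilizer of $s_a$. Hence the $M_a$-invariants $b_a\in(\gh/W_a)(k[[z]])$ of the series $A_a$ in (\ref{nf}) are determined by $b$. Call $b$ \emph{admissible} if near each $x_a$ it arises in this way from some $b_a$. This condition involves only $\gh$ and $W$, so it is the same for $G$ and for $\LG$.

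Call a Higgs bundle \emph{regular} if $\Phi(y)$ is a regular element for all $y\notin D$ and each $A_a(0)$ is regular in $\gm_a$. Equivalently, the bundle map (\ref{cx}) has corank $r$ at every point. This is an open condition, and it is preserved by the modifications.

\begin{predl}\label{kost}
Every admissible $b$ over $k$ is the spectral invariant of a regular Higgs bundle $E_b$ over $k$ that lifts to $\bar G$. It is also the spectral invariant of a regular $\LG$-Higgs bundle $E'_b$ over $k$.
\end{predl}
\emph{Proof.} Fix a square root of $\Omega$. On $\Si\setminus D$, take the $\bar G$-Higgs bundle given by the Kostant section \cite{Ko,Ng}. Near $x_a$, take (\ref{nf}) with $A_a$ the value at $b_a$ of the Kostant section of $\gm_a$.

Let $f$ and $f_a$ be the sums of the negative simple root vectors of $\gG$ and of $\gm_a$, and let $\mathfrak b$ be the Borel subalgebra. The element $X=s_a/z+A_a$ lies in $(f_a+\mathfrak b)\cap\gm_a$. Over $k((z))$, the operator $\ad X$ is invertible on the nilradical opposite to $\gn_a$. So $X$ is conjugate, by the corresponding unipotent group, to $X+f-f_a\in f+\mathfrak b$. By Kostant's theorem, this element is conjugate by a unipotent element to the Kostant form of $b$.

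Both conjugations are defined over $k((z))$ and lift to $\bar G$. We use them to glue. The same construction works for $\LG$. $\Box$

\medskip
Thus, for both groups and all classes, the image of $h$ in $\mA^\circ$ is the set of admissible points.

Let $J$ and $\LJ$ be the sheaves of automorphisms of $E_b$ and $E'_b$. Away from $D$ they are the centralizers of regular elements. At $x_a$ they are the centralizers of $A_a$ in the Levi subgroup. We recall the standard properties of regular centralizers \cite{Ko,DG,Ng}:
\begin{itemize}
\item $J$ and $\LJ$ are smooth commutative group schemes on $\Si$. Outside $\Delta$ they are dual tori, which become $T$ and ${}^LT$ on $\Si_b^\circ$.
\item $J$ has connected fibers, because $G$ and its Levi subgroups have connected center.
\item Regular elements with equal invariants are locally conjugate. So the regular Higgs bundles with invariant $b$ are the twists of $E_b$ by $J$-torsors, and likewise for $\LG$.
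\end{itemize}

\begin{predl}\label{conn}
For non-degenerate $s$, the generic fiber of $\clH^\ze_s$ over the image of $h$ is geometrically connected and Lagrangian.
\end{predl}
\emph{Proof.} For $\ze=0$, the generic fiber is smooth and irreducible over the function field of the image. By Proposition \ref{kost} it has a rational point, so it is geometrically connected.

Its regular part is open, hence dense, and is parametrized by $J$-torsors. So its generic tangent vectors are represented by cocycles in ${\rm Lie}\,J$, with no variation of $\Phi$. Two such vectors have zero Serre pairing. Thus the fiber is isotropic. It is also coisotropic, since the spectral invariants are in involution.

The maps $\Xi_{p,\ga}$ carry both conclusions to the other classes. $\Box$

\section{The dual group and the obstruction}

The center of $\LG$ acts by automorphisms on every point of $\LH_s$. So it acts on a line bundle over an open substack by a character. We call this element of $\clZ$ the \emph{weight} of the line bundle.

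\begin{predl}\label{wt}
For any $s$, a line bundle on a non-empty open substack of $\LH_s$ has weight in $\clZ_I$.
\end{predl}
\emph{Proof.} Recall that a line bundle on a dense open part of a smooth noetherian stack extends to the whole stack. By Proposition \ref{irr}, we may therefore assume that the line bundle is defined on an affine bundle over an open part of the stack of $\LG$-bundles with flags. A line bundle on an affine bundle over a smooth base comes from the base.

Extend it further, to a quasi-compact open substack that contains the trivial bundle with all its flags. The weight is constant, since the stack is connected. Restricting to the trivial bundle, we get an equivariant line bundle of the same weight on $\prod_a\LG/{}^L\!P_a$. Since $\LG$ has no characters, it is the product of the line bundles attached to characters of the groups ${}^L\!P_a$. These characters are integer combinations of the $\varpi_j^\vee$ with $j\in I$. $\Box$

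\medskip
The next statement produces line bundles of prescribed weight. The line in it is a fiber of the Poincar\'e bundle, in the spirit of \cite{DP,CZ}.

\begin{predl}\label{poin}
Let $k$ be algebraically closed, $s$ non-degenerate and $b$ admissible. Let $E$ be a regular Higgs bundle of class $\ze$ for $G$, and $E'$ a regular Higgs bundle for $\LG$, both with invariant $b$. There is a $k$-line $\langle E,E'\rangle$, functorial for isomorphisms of the Higgs bundles and of the field, on which the center of $\LG$ acts by $\ze$.
\end{predl}
\emph{Proof.} Let $\sigma$ be the $J$-torsor of isomorphisms $E_b\to E$, and $\tau$ the $\LJ$-torsor of isomorphisms $E'_b\to E'$. By Lemma \ref{weil}(i), $\sigma$ has a rational section $\theta$ that is regular on $\Delta$.

For $y\notin\Delta$, the order $\ord_y\theta$ is a cocharacter of $J_y$, hence a character of $\LJ_y$. A character $\chi$ of $\LJ_y$ turns the torsor $\tau_y$ into a line $\chi(\tau_y)$. A point $c\in\tau_y$ gives a vector $\chi(c)$ of this line, with $\chi(\psi c)=\chi(\psi)\chi(c)$ for $\psi\in\LJ_y$. Put
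$$
\ell_\theta=\bigotimes_{y\notin\Delta}(\ord_y\theta)(\tau_y).
$$
The section $\theta$ presents $E$ as the modification of $E_b$ by the cocharacters $\ord_y\theta$. Since $E_b$ has class $0$, the sum of their classes is $\ze$. So the center acts on $\ell_\theta$ by $\ze$.

It remains to identify the lines $\ell_\theta$ canonically. Any other choice of section is $\varphi\theta$, where $\varphi$ is a rational section of $J$ that is regular on $\Delta$. We have $\ell_{\varphi\theta}=\ell_\varphi\otimes\ell_\theta$. Choose a rational section $c$ of $\tau$ that is regular on $\Delta$. At each $y\notin\Delta$ write $c=\psi_yc_y$, with $c_y$ a section of $\tau$ regular at $y$. Using the tame symbol of Appendix B, define
$$
e_\varphi=\bigotimes_{y\notin\Delta}\ (\varphi,\psi_y)_y\cdot(\ord_y\varphi)\bigl(c_y(y)\bigr)\ \in\ \ell_\varphi .
$$
By (\ref{tame}), each factor is independent of $c_y$. Replacing $c$ by $\psi c$ multiplies $e_\varphi$ by $\prod_{y\notin\Delta}(\varphi,\psi)_y$, and this product is $1$ by Lemma \ref{weil}(ii). So $e_\varphi$ is a canonical non-zero vector.

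The symbol is bimultiplicative, so $e_{\varphi_1\varphi_2}=e_{\varphi_1}\otimes e_{\varphi_2}$. Thus the vectors $e_\varphi$ identify all the lines $\ell_\theta$ in a consistent way. Their common value is $\langle E,E'\rangle$. $\Box$

\section{Classification of the systems}

\subsection*{Deformation of the residues}

Now let $s$ be arbitrary. Choose $s'$ so that $s+ts'$ is non-degenerate for all $t\neq0$ in a Zariski neighborhood $S$ of $0\in\mC$. Let $\clN^\ze$ be the family over $S$ formed by the parts of the $\clH^\ze_{s+ts'}$ over $\mA^\circ$. Define $\LN$ in the same way.

By Section 2, these stacks are smooth over $S$, irreducible, and proper over $S\times\mA^\circ$. By Section 4, their images coincide for $t\neq0$. Being closed and irreducible, the images coincide. Let $B$ be the normalization of the common image. We get proper surjections
$$
\clN^\ze\longrightarrow B\longleftarrow\LN .
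$$
A subscript $0$ will denote the fiber at $t=0$. The divisor $B_0$ is irreducible, because it is the image of $\clN^0_0$. The stacks $\clN^\ze_0$ and $\LN_0$ are dense in $\clH^\ze_s$ and $\LH_s$, and they dominate $B_0$.

\begin{predl}\label{tori}
There is a smooth open set $U\subset B$, meeting $B_0$, over which each $\clN^\ze$ is a smooth proper family of Lagrangian abelian varieties without a chosen origin. The field of integrals of $\clH^\ze_s$ is $\mC(B_0)$.
\end{predl}
\emph{Proof.} By Proposition \ref{conn}, the generic fiber of $\clN^\ze\to B$ is geometrically connected. Since $B$ is normal, all fibers are connected by Zariski's theorem. Normality also shows that $B$ is smooth at the generic point of $B_0$.

The function $t$ vanishes to first order on $\clN^\ze_0$, so it is a local equation of the reduced divisor $B_0$ at its generic point. The map $\clN^\ze_0\to B_0$ is smooth over a dense open set. Hence $\clN^\ze\to B$ is smooth over an open set $U$ that meets $B_0$. Its fibers are Lagrangian generically, hence everywhere over $U$.

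The Hamiltonian fields of local functions on $U$ commute and span the tangent spaces of the fibers. An automorphism of a point fixes these fields and acts trivially on the base. Having finite order, it acts trivially on the whole tangent space. Since the generic point has no automorphisms, it is the identity.

So each fiber is a compact connected manifold with a transitive action of $\mC^d$. It is a complex torus, and being algebraic it is an abelian variety. Finally, $B_0$ is finite over its image in $\mA^\circ$, and the fibers over $B_0$ are connected. This gives the last claim. $\Box$

\medskip
Below we write $\clN^\ze$ and $\LN$ for their parts over $U$. We use the standard fact that a rational map from a smooth variety to a smooth proper family of abelian varieties, over the same base, is regular.

\subsection*{Construction of the symplectomorphisms}

Let $\ze'-\ze\in\clZ_I$. For $t\neq0$, a product of modifications $\Xi_{a,\ga}$ is an isomorphism $\clN^\ze\to\clN^{\ze'}$ over $U$. By the fact just recalled, this map and its inverse extend across $t=0$. By continuity, the extension preserves the symplectic forms on the fibers over $S$. Its restriction to $t=0$ is an equivalence between $\clH^\ze_s$ and $\clH^{\ze'}_s$. This proves the ``if'' part of Theorem \ref{main}(i).

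Proposition \ref{kost}, with $k=\mC(B)$, gives a rational section of $\clN^0\to U$. It is regular, and it restricts to a section over $U\cap B_0$. So the Liouville fibration has a rational section for $\ze=0$, and hence for every $\ze\in\clZ_I$.

\subsection*{Multisections}

Consider the stack $\mathcal X=\clN^\ze\times_U\LN$. It is smooth with connected fibers over $\LN$, so it is smooth and irreducible. At its generic point the residues are non-degenerate. Both Higgs bundles are regular there, because regularity is an open and non-empty condition on each factor.

The bundles $E_b$ and $E'_b$ are defined over $\mC(B)$. So, by its functoriality, the line of Proposition \ref{poin} descends from the algebraic closure to the generic point of $\mathcal X$. It spreads out to a dense open substack. Since $\mathcal X$ is smooth, it extends to a line bundle $\mathcal L$ of weight $\ze$ on all of $\mathcal X$.

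A multisection of degree $e$ for $\clH^\ze_s$ is a point of the generic fiber of $\clN^\ze_0\to B_0$ with values in an extension of $\mC(B_0)$ of degree $e$. Pull $\mathcal L$ back along this point. We get a line bundle of weight $\ze$ on an \'etale cover of degree $e$ of a dense open part of $\LH_s$. Its norm has weight $e\ze$. By Proposition \ref{wt}, $e\ze\in\clZ_I$. This completes the proof of Theorem \ref{main}(ii).

\subsection*{Inequivalent systems}

Let $\Psi:\clH^\ze_s\dashrightarrow\clH^{\ze'}_s$ be an equivalence. The general fibers of $h$ are finite disjoint unions of abelian varieties. So $\Psi$ is an isomorphism over a dense open subset $V$ of the image of $h$.

Choose $\ga\in P^\vee$ of class $\ze$. For $b\in V$ and $p\in\Si_b^\circ$, put
$$
\Psi_p=\Xi_{p,\ga}^{-1}\circ\Psi\circ\Xi_{p,\ga}.
$$
This is an isomorphism from the fiber of $\clH^0_s$ over $b$ to the fiber of $\clH^{\ze'-\ze}_s$ over $b$.

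The map $\Psi$ preserves the Hamiltonian field of every local function of the spectral invariants. By Proposition \ref{hecke}(ii), the derivative of $\Psi_p$ with respect to $p$ is therefore zero. The curve $\Si_b^\circ$ is connected, so $\Psi_p$ does not depend on $p$. Since it depends algebraically on $(b,p)$, it descends to an isomorphism between $\clH^0_s$ and $\clH^{\ze'-\ze}_s$ over $V$.

This isomorphism identifies the fields of integrals, and hence the Liouville fibrations. The first fibration has a rational section, so the second has one too. By part (ii), $\ze'-\ze\in\clZ_I$. Theorem \ref{main} is proved. $\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.} A rational map that preserves $h$ is regular on the generic fiber of $h$. It takes the section of $\clH^0_s$ to a point of the generic fiber of $\clH^\ze_s$. The degree of this point over the field generated by the spectral invariants is at most the degree of $\mC(B_0)$. So the point is a section of the Liouville fibration, which contradicts Theorem \ref{main}(ii). The last claim follows because every system of trivial class has a rational section. $\Box$

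\subsection*{The simply-connected form}

The configuration spaces in \cite{LOSZ} come in an adjoint and a simply-connected version. For the second one, use bundles for the conformal group $C\bar G$ of \cite[Section 4]{LOSZ} with a fixed determinant, whose degree corresponds to $\ze$. Here the determinant is the induced bundle for the torus $C\bar G/\bar G$.

These bundles form a connected stack \cite{BLS}. If we disregard the center, which acts trivially, this stack is an \'etale Galois cover of the stack of $G$-bundles of class $\ze$, with group $H^1(\Si,\clZ)$. Let $\bar\clH^\ze_s\to\clH^\ze_s$ be the induced cover. For the elliptic top, $\bar\clH^\ze_s$ is birational to the orbit itself.

\begin{predl}\label{sc}
Theorem \ref{main} and Corollary \ref{cor} hold for the spaces $\bar\clH^\ze_s$.
\end{predl}
\emph{Proof.} Since the stack of bundles is connected, Proposition \ref{irr} shows that $\bar\clH^\ze_s$ is irreducible. Smoothness and properness pass to the cover.

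A modification at $y\in\Si$ lifts to the cover as follows. Lift $\ga$ to $C\bar G$, modify, and twist by a bundle for the central torus so as to restore the prescribed determinant. This requires a root of a line bundle of degree zero that depends only on $y$. The root can be chosen continuously on the universal cover of $\Si$. The bundle $E_b$ lifts by construction.

Hence Propositions \ref{conn} and \ref{tori} hold for $\bar\clH^\ze_s$, with the same base $B$. The constructions of the symplectomorphisms and of the sections apply unchanged. A multisection of $\bar\clH^\ze_s$ projects to a multisection of $\clH^\ze_s$ whose degree divides the original one. This gives (ii).

In the last step, fix $y$ and the root at $y$. We must show that $\Psi_p$ is the same for all $p$ over $y$. By Proposition \ref{mon}, the local monodromies generate $W$. So any two such points are joined by a path in $\Si_b^\circ$ whose projection is contractible in $\Si$. The root returns to itself along this path, and $\Psi_p$ is constant on it as before. $\Box$

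\appendix
\section{Appendix A. Roots of a nilradical}

\begin{lem}\label{roots}
Let $\gn$ be the nilradical of a proper parabolic subgroup $P\subset G$. The roots of $\gn$ span $\gh^*$ and include roots of every length. Unless $G={\rm PGL}_N$ and $G/P\cong\mP^{N-1}$, each root of $\gn$ lies in the span of the others.
\end{lem}
\emph{Proof.} An element of $\gh$ on which all these roots vanish acts trivially on $G/P$, so it is zero. The highest root and the highest short root are roots of $\gn$. This proves the first two claims.

Call a root of $\gn$ \emph{free} if it is not in the span of the others, and suppose that a free root exists.

First let $P$ be maximal, with Levi subgroup $M$. In the grading $\gn=\gn^1\oplus\gn^2\oplus\dots$, the $M$-module $\gn^1$ is irreducible and generates $\gn$. A root of level at least two is a sum of two other roots of $\gn$, so it is not free. If $\gn^2\neq0$, the bracket on $\gn^1$ has zero kernel, by irreducibility. Then each root of level one is a difference of two other roots of $\gn$, and no root is free.

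So $\gn$ is abelian, and the Weyl group of $M$ is transitive on its roots of each length. If two lengths occur, we are in type $B$ or $C$. There a short root of $\gn$ is half the sum of two long ones, so again no root is free. If one length occurs, all roots are free and $\dim\gn=r$. The dimensions of the abelian nilradicals in types $A_r$, $D_r$, $E_6$, $E_7$ are
$$
j(r+1-j);\qquad 2r-2,\ \ r(r-1)/2;\qquad 16;\qquad 27 .
$$
So $G$ has type $A_r$ and $G/P\cong\mP^r$.

Now let $P$ be non-maximal. The roots of the nilradical of each maximal parabolic subgroup containing $P$ already span $\gh^*$. So the free root is one of them, and it is free there. Hence $G$ has type $A_r$, the subgroup $P$ corresponds to the two end nodes, and the free root is the highest root. But the highest root is the sum of $\al_1$ and another root of $\gn$. This is a contradiction. $\Box$

\section{Appendix B. Reciprocity for regular centralizers}

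We keep the notation of Proposition \ref{poin}. Let $F$ and $\tilde F$ be the function fields of $\Si$ and $\Si_b$ over the algebraically closed field $k$. Let $F_y\supset O_y$ be the completions at $y$, and put $\tilde F_y=\tilde F\otimes_FF_y$. Then
$$
J(F)=T(\tilde F)^W,\qquad\LJ(F)={}^LT(\tilde F)^W,
$$
and similarly over $F_y$.

For $p\in\Si_b$, the tame symbol of functions is
$$
(\varphi,\psi)_p=(-1)^{\ord\varphi\,\ord\psi}\,\bigl(\psi^{\ord\varphi}/\varphi^{\ord\psi}\bigr)(p).
$$
Combined with the duality of the cocharacter lattices, it gives a $W$-equivariant bimultiplicative symbol on $T(\tilde F)\times{}^LT(\tilde F)$. By Weil reciprocity, the product of these symbols over all $p$ is $1$. For $y\notin\Delta$ and $W$-invariant arguments, the symbol is the same at all $p$ over $y$, and we denote it by $(\varphi,\psi)_y$. We have
\begin{equation}\label{tame}
(\varphi,\psi)_y=(\ord_y\varphi)\bigl(\psi(y)\bigr)\qquad\text{if $\psi$ is regular at $y$.}
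\end{equation}

\begin{lem}\label{weil}
{\rm(i)} Every torsor under $J$ or $\LJ$ has a rational section that is regular on $\Delta$.

{\rm(ii)} If $\varphi\in J(F)$ and $\psi\in\LJ(F)$ are regular on $\Delta$, then $\prod_{y\notin\Delta}(\varphi,\psi)_y=1$.
\end{lem}
\emph{Proof.} The fields $F$ and $F_y$ have the property $C_1$. So $\tilde F^*$ and $\tilde F_y^*$ are cohomologically trivial $W$-modules, and so are their tensor products with any $W$-lattice \cite[Chapters IX, X]{Se}. This has three consequences, for both groups:
\begin{itemize}
\item torsors are trivial over $F$;
\item the norm ${\rm Nm}=\prod_ww$ maps $T(\tilde F)$ onto $J(F)$, and $T(\tilde F_y)$ onto $J(F_y)$;
\item the kernel of the norm is generated by the elements $w(x)/x$.
\end{itemize}

(i) By the approximation theorem in $\tilde F$ and the surjectivity of the norm, $J(F)$ is dense in $\prod_{y\in\Delta}J(F_y)$. The subgroups $J(O_y)$ are open, and the torsor has points over each $O_y$. So any rational section can be corrected by an element of $J(F)$ to become regular on $\Delta$. The same argument works for $\LJ$.

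(ii) Write $\varphi={\rm Nm}\,\tilde\varphi$. Since $\psi$ is invariant, for $y\notin\Delta$ we have
$$
(\varphi,\psi)_y=\prod_{p\mid y}(\tilde\varphi,\psi)_p .
$$
By Weil reciprocity, it suffices to show that the right-hand side equals $1$ for $y\in\Delta$.

The homomorphism $x\mapsto\prod_{p\mid y}(x,\psi)_p$ on $T(\tilde F_y)$ is $W$-invariant, so it depends only on ${\rm Nm}\,x$. The group $J(O_y)$ is divisible, because $J$ is smooth and commutative with connected fibers. Hence $\varphi=\varphi_1^{|W|}={\rm Nm}\,\varphi_1$ for some $\varphi_1\in J(O_y)$, and we may replace $\tilde\varphi$ by $\varphi_1$.

Finally, $\varphi_1$ and $\psi$ come from $G(O_y)$ and $\LG(O_y)$. So their eigenvalues are units at every $p$ over $y$, and $(\varphi_1,\psi)_p=1$. $\Box$

\end{document}
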